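\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb{B}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mt}{\mathbb{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{On valuations and the dimension of polynomial semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo\'o and Mincheva proved that adjoining a polynomial or Laurent variable to an additively idempotent semiring raises its Krull dimension, measured by chains of prime congruences, by exactly one. We give a short, self-contained proof. The main step reads off $n$ distinct Archimedean classes of a single ordered group directly from a chain of primes of length $n$. No finiteness assumption is needed.
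\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dimension theory of $\mb$-algebras, that is, of commutative semirings with idempotent addition. The basic examples are the Boolean semifield $\mb$, the tropical semifield $\mt$, and the polynomial semirings over them that arise in tropical geometry. Since ideals do not control the quotients of a semiring, Jo\'o and Mincheva \cite{JM14} defined dimension through chains of prime congruences, and computed it for polynomials over $\mb$, $\mz_{\max}$ and $\mt$. Some of their results have been reproved by Tanaka \cite{Ta26} using flags, and dimensions of quotients of tropical Laurent polynomial semirings are computed in \cite{SN24}.

Arbitrary coefficients were treated in \cite{JM15}. Our purpose is to give a simpler proof of the main result of that paper, which is the case $\dim A<\infty$ of Theorem \ref{thm:main}. Here $A[x]$ and $A(x)$ denote the semirings of polynomials and of Laurent polynomials over $A$.

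\begin{theorem}
Every $\mb$-algebra $A$ satisfies $\dim A[x]=\dim A(x)=\dim A+1$.
\end{theorem}

For rings the corresponding formula can fail \cite{Se54}. Jaffard \cite{Ja60} showed that it holds for integral domains once the Krull dimension is replaced by the valuative dimension, the largest rank of a valuation overring. We follow this model and use two facts. The first, Lemma \ref{lem:variable}, is the classical observation that one new variable adds at most one to the rank of a valuation, and can add exactly one. The second is the following consequence of Proposition \ref{prop:rank}.

\begin{proposition}
The dimension of a $\mb$-algebra is the supremum of the ranks of its valuations.
\end{proposition}

In finite dimension this can also be deduced from \cite{JM15}, where it is the difficult part; our contribution is its direct proof. The argument of \cite{JM15}, the only earlier proof of the theorem that we know, first handles chains of primes that share the same class of $0$. To reduce to such chains it develops the extension of congruences to semifields of fractions, classifies the congruences of totally ordered semifields, and then runs an induction on dimension. We replace all of this by one observation: at each step of any chain of primes, some fraction lying strictly between $0$ and $1$ becomes $0$ or $1$, and fractions for which this happens at different steps have different orders of magnitude.

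Section \ref{sec:prelim} fixes the terminology and identifies primes with kernels of valuations. The two facts and the theorem are proved in Section \ref{sec:main}. No result about semirings is quoted without proof.

\section{Preliminaries}\label{sec:prelim}

Semirings are commutative, with $1$ and with an absorbing $0$, and homomorphisms preserve both. A \emph{$\mb$-algebra} is a semiring in which $a+a=a$ for all $a$. It is partially ordered by $a\le b\iff a+b=b$. A \emph{congruence} is an equivalence relation that respects both operations. For a homomorphism $\varphi$ we write $\Ker\varphi$ for the congruence $\{(a,b)\mid \varphi(a)=\varphi(b)\}$.

\begin{definition}[\cite{JM14}]
A congruence $P\ne A\times A$ of $A$ is \emph{prime} if, whenever it contains the \emph{twisted product}
\[
(a,b)(c,d)=(ac+bd,\ ad+bc),
\]
it contains $(a,b)$ or $(c,d)$. The \emph{dimension} $\dim A$ is the supremum of the lengths $n$ of chains of primes $P_0\subsetneq\dots\subsetneq P_n$.
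\end{definition}

We allow the value $\infty$, and put $\sup\emptyset=-\infty$ and $\pm\infty+1=\pm\infty$.

Let $G$ be a totally ordered abelian group, written multiplicatively. We recall its elementary properties (see \cite[Chapter VI]{Bo72}). For $g\in G$ put $|g|=\max(g,g^{-1})$ and
\[
C(g)=\{h\in G\mid |h|\le |g|^k\text{ for some }k\ge1\}.
\]
This is the smallest convex subgroup containing $g$. Convexity means that $G/C(g)$ inherits a total order for which the projection is order preserving. Any two of the subgroups $C(g)$ are comparable, and
\begin{equation}\label{eq:arch}
C(g^k)=C(g)\ \text{ for }k\ne0,\qquad\quad C(gh)=C(h)\ \text{ if }C(g)\subsetneq C(h).
\end{equation}
For the second rule, note that $gh\in C(h)$, while $h=(gh)g^{-1}$ lies in the larger of $C(gh)$ and $C(g)$, but not in $C(g)$. We say that $g$ and $h$ are in the same \emph{Archimedean class} if $C(g)=C(h)$. This relation is unaffected by passing to a subgroup containing $g$ and $h$.

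Adjoining a least, absorbing element $0$ and taking the maximum as addition turns $G$ into a $\mb$-algebra $G\cup\{0\}$.

\begin{definition}
A \emph{valuation} of a $\mb$-algebra $A$ is a homomorphism $v\colon A\to G\cup\{0\}$, with $G$ as above. Its \emph{value group} $G_v$ consists of the ratios $v(a)/v(b)$ of nonzero values. Its \emph{rank} $\rk v\in\{0,1,\dots,\infty\}$ is the number of Archimedean classes of $G_v$ other than $\{1\}$.
\end{definition}

The next lemma is known; see \cite[Proposition 2.10]{JM14} and, for the language of valuations, \cite{To16} and \cite[Proposition 4.5]{JRT20}. We include the usual proof.

\begin{lemma}\label{lem:primes}
The primes of a $\mb$-algebra $A$ are exactly the kernels of its valuations.
\end{lemma}

\begin{proof}
Let $P$ be prime, so that $0\neq1$ in $A/P$. The identities
\[
(c,0)(a,b)=(ca,cb),\qquad (a+b,a)(a+b,b)=(a^2+ab+b^2,\ a^2+ab+b^2)
\]
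show that nonzero elements of $A/P$ can be cancelled and that $A/P$ is totally ordered. Hence the nonzero elements form a cancellative monoid, whose group of fractions $G$ is totally ordered by $a/b\le c/d\iff ad\le bc$. The composite $A\to A/P\hookrightarrow G\cup\{0\}$ is a valuation with kernel $P$.

Conversely, let $v$ be a valuation. Then $(0,1)\notin\Ker v$. Given $(a,b),(c,d)\notin\Ker v$, we may assume $v(a)>v(b)$ and $v(c)>v(d)$, since reversing a pair only reverses the twisted product. Then $v(ac)$ exceeds both $v(ad)$ and $v(bc)$, so $v(ac+bd)>v(ad+bc)$.
\end{proof}

\section{Rank of valuations and dimension of polynomial semirings}\label{sec:main}

In this section $A$ is any $\mb$-algebra. We first determine what a new variable does to the rank.

\begin{lemma}\label{lem:variable}
Let $B$ be $A[x]$ or $A(x)$.
\begin{itemize}
\item[(i)] Every valuation $v$ of $A$ extends to a valuation $w$ of $B$ with $\rk w\ge\rk v+1$.
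\item[(ii)] If $w$ is a valuation of $B$ and $v=w|_A$, then $\rk w\le\rk v+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $\xi$ generate an infinite cyclic group, and order $\xi^{\mz}\times G_v$ lexicographically, comparing the exponents of $\xi$ first. Substituting $\xi$ for $x$ gives the valuation $w(\sum a_kx^k)=\max_k v(a_k)\xi^k$. Its value group contains $G_v$ and $\xi$. As $\xi$ exceeds every element of $G_v$, its class is new.

For (ii), put $\xi=w(x)$. The value of a polynomial is the value of one of its terms. So $G_w=G_v$ if $\xi=0$, and otherwise $G_w=G_v\,\xi^{\mz}$. It suffices to show that in the latter case at most one class of $G_w$ is disjoint from $G_v$. Suppose two classes are, and choose representatives $g\in G_v\,\xi^k$ and $h\in G_v\,\xi^l$ with $C(g)\subsetneq C(h)$. Since $g\notin G_v$, we have $k\ne0$. By \eqref{eq:arch}, the element $g^{-l}h^k$ of $G_v$ is then in the class of $h$, a contradiction.
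\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:rank}
Let $v$ be a valuation of $A$ and let $n\ge0$. There is a chain of primes $\Ker v=P_0\subsetneq\dots\subsetneq P_n$ if and only if $\rk v\ge n$. Consequently, $\dim A$ is the supremum of the ranks of the valuations of $A$.
\end{proposition}

\begin{proof}
If $\rk v\ge n$, choose $g_0=1,g_1,\dots,g_n\in G_v$ with $C(g_0)\subsetneq\dots\subsetneq C(g_n)$. The kernels $P_i$ of the valuations $A\to (G_v/C(g_i))\cup\{0\}$ induced by $v$ form an increasing chain of primes starting at $\Ker v$. It is strictly increasing, because $g_i=v(a)/v(b)$ gives $(a,b)\in P_i\setminus P_{i-1}$ for $i\ge1$.

Conversely, given a chain, use Lemma \ref{lem:primes} to write $P_i=\Ker v_i$, with $v_0=v$. The inequality $v_i(a)\le v_i(b)$ says that $(a+b,b)\in P_i$. Therefore
\begin{equation}\label{eq:mono}
v_i(a)\le v_i(b)\ \Longrightarrow\ v_j(a)\le v_j(b)\qquad\text{for }i\le j.
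\end{equation}
Equivalently, a strict inequality for $v_j$ also holds for every earlier $v_i$.

For each $j=1,\dots,n$ pick $(a,b)\in P_j\setminus P_{j-1}$ with $v_{j-1}(a)<v_{j-1}(b)$, and set
\[
(a_j,b_j)=
\begin{cases}
(a,b)&\text{if }v_j(a)=v_j(b)\ne0,\\
(b,1)&\text{if }v_j(a)=v_j(b)=0.
\end{cases}
\]
In the first case $0<v_j(a)$, and in the second $v_j(b)<v_j(1)$. These strict inequalities also hold for $v_{j-1}$, so in both cases $0<v_{j-1}(a_j)<v_{j-1}(b_j)$. By \eqref{eq:mono} and the choice of $(a_j,b_j)$,
\begin{equation}\label{eq:witness}
0<\frac{v_i(a_j)}{v_i(b_j)}<1\ \text{ for all }i<j,\qquad\quad \frac{v_j(a_j)}{v_j(b_j)}\in\{0,1\},
\end{equation}
and all the denominators are nonzero.

We claim that the $n$ elements $t_j=v_0(a_j)/v_0(b_j)<1$ of $G_v$ lie in distinct classes. If not, there are $i<j$ and $k\ge1$ with $t_j^k\le t_i$ and $t_i^k\le t_j$, that is,
\[
v_0(a_j^kb_i)\le v_0(b_j^ka_i),\qquad v_0(a_i^kb_j)\le v_0(b_i^ka_j).
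\]
By \eqref{eq:mono} the same inequalities hold for $v_i$. In terms of $e=v_i(a_i)/v_i(b_i)$ and $s=v_i(a_j)/v_i(b_j)$ they read $s^k\le e$ and $e^k\le s$. But \eqref{eq:witness} says that $e\in\{0,1\}$ and $0<s<1$, so
\[
0<s^k\le e=e^k\le s<1,
\]
which is absurd. Hence $\rk v\ge n$.

The last assertion follows because every chain of primes starts at the kernel of a valuation.
\end{proof}

\begin{remark}
Several ingredients have earlier sources. The ordering in Lemma \ref{lem:variable}(i) is the one used in \cite[Proposition 3.1]{JM15}. Part (ii) is a special case of the standard bound for the height of an ordered group in terms of a subgroup and the rational rank of the quotient \cite[Chapter VI, \S10]{Bo72}; a similar elimination of $x$ is carried out with congruences in \cite[Lemma 3.5]{JM15}. Archimedean classes are already counted in the inductive proof of \cite[Proposition 3.15]{JM15}, whose Lemma 3.14 corresponds to the case $e=0$ above. The alternatives $e=0$ and $e=1$ parallel the two kinds of specialization of valuations of a ring \cite{Hu93}.
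\end{remark}

The theorem of Jo\'o and Mincheva now follows at once.

\begin{theorem}\label{thm:main}
Every $\mb$-algebra $A$ satisfies $\dim A[x]=\dim A(x)=\dim A+1$.
\end{theorem}

\begin{proof}
Let $B$ be $A[x]$ or $A(x)$, and let $v$ and $w$ range over the valuations of $A$ and of $B$, respectively. Proposition \ref{prop:rank}, applied to $B$ and to $A$, and Lemma \ref{lem:variable} give
\[
\dim B=\sup_w\rk w=1+\sup_v\rk v=1+\dim A.\qedhere
\]
\end{proof}

\end{document}
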